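\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{mathtools}

\title{Sorting and compressing strings with the bijective Burrows-Wheeler transform and rotations}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Sorting and compressing strings with BBWT and rotations}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Data compression}
\keywords{bijective Burrows-Wheeler transform, repetitiveness measures, Parikh vectors}

\newcommand{\B}{\mathsf{B}}
\newcommand{\bwt}{\mathsf{BWT}}
\newcommand{\rot}{\mathsf{rot}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\sort}{\mathsf{sort}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tc}{\mathtt{c}}
\newcommand{\ty}{\mathtt{y}}
\newcommand{\tz}{\mathtt{z}}

\begin{document}
\maketitle

\begin{abstract}
The bijective Burrows-Wheeler transform (BBWT) permutes the set of strings with a given Parikh vector.
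Badkobeh, Bannai and K\"oppl conjectured that BBWT and cyclic rotations suffice to turn any string of this set into any other, and suggested representing a string by the operations that produce it from its sorted version.
We prove the conjecture for all alphabets, using fewer than $4n$ applications of BBWT or its inverse on strings of length $n$.
We then show that this representation compresses.
Once ten sentinel symbols are appended, every string can be sorted with $O(r)$ applications, where $r$ is the number of runs in its BWT.
It can also be sorted with $O(1+\log N/\log n)$ applications, where $N$ is the number of strings with its Parikh vector, and this bound is optimal.
Without sentinels, $O(\sigma r\log^{10}n)$ applications suffice for $\sigma$ distinct symbols.
Thus BBWT and rotations alone come within a polylogarithmic factor of every dictionary compressor on every string, while needing only $O(1)$ words for some strings that are maximally incompressible by dictionary compression.
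Our main tool is a way to exchange any two adjacent substrings, leaving everything else in place, with a constant number of these global operations.
\end{abstract}

\section{Introduction}
The Burrows-Wheeler transform (BWT)~\cite{BW} rearranges a string so that symbols with similar contexts become neighbors.
On repetitive data, its effectiveness is measured by the number $r$ of runs in its output.
The usual point of comparison is dictionary compression, which includes LZ77, grammars and bidirectional macro schemes (see~\cite{Nav}).
The substring complexity $\delta$ is an asymptotic lower bound on the sizes of all these representations~\cite{KNP}, and Kempa and Kociumaka~\cite{KK} proved $r=O(\delta\log^2 n)$ for strings of length $n$.

The bijective BWT (BBWT)~\cite{GS,Kuf} is a variant that permutes the strings with a given Parikh vector; it is surveyed in~\cite{BKL}.
Bannai, I and Nakashima~\cite{BIN} found that it can reveal structure that dictionary compression cannot see.
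They exhibited strings with $\delta=\Omega(n/\log n)$ whose BBWT is a Fibonacci word, and therefore has $r=2$.
For these particular strings, transforming twice is exponentially better than any dictionary compressor.
This raises the question of how much repeated transforms can achieve on \emph{arbitrary} strings.

Badkobeh, Bannai and K\"oppl~\cite{BBK} had proposed the following.
\begin{conjecture}[\cite{BBK}]\label{conj}
Any two strings with the same Parikh vector are connected by a sequence of rotations and applications of BBWT.
\end{conjecture}
They proved it for binary strings and for strings whose symbols are all distinct, and checked it by computer for ternary strings of length at most $17$.
They noted that it would allow a string to be stored as its Parikh vector together with a list of operations.
To our knowledge the conjecture has remained open.
Nor was it known whether such a list is short for compressible strings, even in the binary case: the proof in~\cite{BBK} guarantees only one symbol of progress per application.

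We settle both questions. Call an application of BBWT or its inverse a \emph{step}, and allow an arbitrary rotation before and after each step. Our results are the following.
\begin{enumerate}
\item \Cref{conj} holds, and fewer than $4n$ steps always suffice (\Cref{thm:reach}).
\item If the occurrences of the ten largest symbols form a sorted suffix, then any two adjacent substrings of the rest can be exchanged in $O(1)$ steps (\Cref{thm:block}). This is the main technical result.
\item With ten sentinels appended, every string can be sorted in $O(r)$ steps, hence in $O(\delta\log^2n)$ steps (\Cref{thm:beta}).
The resulting representation is never asymptotically larger than the run-length encoded BWT or BBWT, and has constant size on the strings of~\cite{BIN}.
Without sentinels, $O(\sigma r\log^{10}n)$ steps suffice for $\sigma$ distinct symbols (\Cref{thm:plain}).
\item Among the $N$ strings with a given Parikh vector, the largest distance is $\Theta(\log N/\log n)$ steps, up to an additive constant, whenever the ten largest symbols are rare (\Cref{thm:diam}). This covers every Parikh vector after sentinels are appended.
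\end{enumerate}
Representations that can be asymptotically smaller than $\delta$ were known before, notably the morphism-based systems of Navarro and Urbina~\cite{NU}.
The one studied here has no copy operation and no rewriting rule: it only permutes symbols.

\section{Preliminaries}
Strings are indexed from $0$ and $\varepsilon$ is the empty string.
We write $|x|_c$ for the number of occurrences of $c$ in $x$, $x^R$ for the reversal of $x$, and $x[1..]$ for $x$ without its first symbol.
Let $\rot(x)=x[1..]\,x[0]$. We write $x\equiv y$ if $y$ is a rotation of $x$, and $\rot^*(x)$ for the lexicographically smallest rotation of $x$.
The number of maximal runs of equal symbols in $x$ is $\rho(x)$, and $\rho_c(x)$ counts the runs of $c$.

The string $\sort(x)$ lists the symbols of $x$ in non-decreasing order, and $x$ is \emph{sorted} if $x=\sort(x)$.
The \emph{Parikh class} of $x$ is the set of strings $y$ with $\sort(y)=\sort(x)$.
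We write $X\preceq Y$ (resp.\ $X\prec Y$) if \emph{every} symbol of $X$ is at most (resp.\ smaller than) \emph{every} symbol of $Y$.
A \emph{block move} turns a string $XUVW$ into $XVUW$.
Logarithms are in base $2$, and $n\ge2$ throughout.

\subsection{The bijective BWT}
A Lyndon word is a non-empty string that is smaller than all its proper rotations.
Each string $w$ factorizes uniquely into a non-increasing sequence of Lyndon words.
Order all rotations of all these factors by comparing their infinite repetitions; their last symbols, in this order, form the BBWT of $w$, which we denote by $\B(w)$.
The ordinary transform is $\bwt(w)=\B(\rot^*(w))$, the last column of the sorted rotations of $w$.
Let $r(w)=\rho(\bwt(w))$ and $r_B(w)=\rho(\B(w))$.
The measure $\delta(w)$ is the maximum over $k$ of the number of distinct length-$k$ substrings divided by $k$.

We mostly use the standard description of the inverse~\cite{GR,GS,Kuf}.
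Given $x$, call each $i\in[0,|x|)$ a \emph{row}, with \emph{label} $\sort(x)[i]$.
Let $\pi_x(i)$ be the position in $x$ of the symbol that a stable sort places at $i$; this is the inverse of the LF mapping.
To obtain $\B^{-1}(x)$, write each cycle of $\pi_x$ starting from its smallest row, list the cycles in decreasing order of their smallest rows, and replace each row by its label.
The cycles spell the Lyndon factors of $\B^{-1}(x)$.

Let $\dist(x,y)$ be the least number of applications of $\B$ and $\B^{-1}$ in a sequence of these operations and rotations that turns $x$ into $y$.
Let $d(w)=\dist(w,\sort(w))$.

\subsection{Basic identities}
\begin{lemma}\label{lem:id}
Let $Z$ be a string and $e$ a symbol.
\begin{enumerate}[(a)]
\item If $X\preceq Y$, then $\B^{-1}(XY)=\B^{-1}(Y)\B^{-1}(X)$ and $\B(YX)=\B(X)\B(Y)$.
If $S$ is sorted, then $\B(S^R)=S$, and $\B(eS^R)=Se$ for $e\prec S$.
\item There is a factorization $\B^{-1}(Ze)=v_1v_2$, with $v_1$ ending in $e$, such that
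\[\B^{-1}(Z\cdot\B(eC))=v_1Cv_2\quad\text{for all $C$ with $Z\preceq C$ and $e\prec C$.}\]
If $e$ is smaller than the largest symbol $f$ of $Ze$, then $f$ is not a Lyndon factor of $v_1v_2$, and $v_2$ begins with a longest run of $f$ in $v_1v_2$.
\item There is a string $W$ with the following property. If $Ze\prec D'D''$, $D'\ne\varepsilon$, and $\B(D''eD')=gY$ for a symbol $g$, then
\[\B^{-1}(gZY)=D''WD'.\]
The map $Ze\mapsto W$ is a permutation of each Parikh class.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The permutation $\pi_{XY}$ acts as $\pi_X$ on the first $|X|$ rows and as a shifted copy of $\pi_Y$ on the others. Moreover, $\pi_S$ is the identity, and $\pi_{Se}$ is the cycle $(0,|S|,|S|-1,\dots,1)$.

For (b) and (c), let $m=|Ze|$, call the rows below $m$ \emph{low}, and let $i_e$ be the last row labeled $e$. Thus $\pi_{Ze}(i_e)=m-1$.

(b) Let $Y=\B(eC)$. Since $eC$ is a Lyndon word, $\pi_Y$ is a single cycle spelling $eC$.
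On low rows other than $i_e$, the permutation $\pi_{ZY}$ agrees with $\pi_{Ze}$.
We also have $\pi_{ZY}(i_e)=m-1+\pi_Y(0)$, and $\pi_{ZY}(m-1+i)=m-1+\pi_Y(i)$ for $i\ge1$.
So the arc from $i_e$ to $m-1$ is subdivided by a path spelling $C$, and no cycle changes its smallest row.
We let $v_1$ end with the symbol written for $i_e$.

If $e<f$, then $\pi_{Ze}(i)<i$ for all rows $i$ labeled $f$, so every cycle starts with a smaller symbol.
Hence $v_2$ starts with the symbol written for row $m-1$.
As $\pi_{Ze}$ is increasing on the rows labeled $f$, the orbit of $m-1$ stays among them at least as long as any other orbit.

(c) The cycle of row $0$ in $\pi_{gY}$ spells $eD'$, so $g$ is the last symbol of $D'$.
Let $x=gZY$. For low rows $i\ne i_e$ we have $\pi_x(i)=\pi_{Ze}(i)+1$, and no low row is mapped to $0$.
The low rows therefore split into a path from $0$ to $i_e$ and some cycles, all depending only on $Ze$.
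The remaining arcs copy those of $\pi_{gY}$: its row $i\geq1$ becomes $m-1+i$, while its row $0$ becomes $i_e$ as a source and $0$ as a target.
Thus $\B^{-1}(x)$ consists of $D''$, the low cycles, the path, and $D'$, in this order.
Let $W$ be the part spelled by the low cycles and the path.
It has the Parikh vector of $Ze$, and $Ze\mapsto W$ is injective because $\B^{-1}$ is.
\end{proof}

Let $h_c(x)$ be the number of rows $i$ labeled $c$ with $x[i]\ne c$.
The next observation underlies the bounds on the clustering effect in~\cite{MRRSV,BIN}.
\begin{lemma}\label{lem:runs}
$\rho_c(w)$ equals $h_c(\B(w))+1$ if $c$ is a Lyndon factor of $w$, and $h_c(\B(w))$ otherwise.
\end{lemma}
\begin{proof}
A Lyndon word of length at least $2$ ends with a symbol larger than its first.
Since the factors are non-increasing, a run crosses a factor boundary only between single-symbol factors.
The factors equal to $c$ form one run and contribute nothing to $h_c$.
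Each other run of $c$ is preceded, cyclically within its factor, by a different symbol and contributes one.
\end{proof}

\section{Reachability}\label{sec:reach}
\subsection{Proof of the conjecture}
\begin{theorem}\label{thm:reach}
For every string $w$ of length $n$, we have $d(w)\le 2n-1$.
Hence any two strings in a Parikh class are at distance less than $4n$, and \Cref{conj} holds.
\end{theorem}
The argument of~\cite{BBK} shifts a sorted prefix by one position, so that the inverse transform extends it.
This fails when the symbol that wraps around equals the last symbol of the prefix.
We use the same shifting idea on a sorted \emph{suffix}, and add a forward transform which ensures that the symbol that wraps around is always the smallest one.
\begin{proof}
Let $\ta$ be the smallest symbol of $w$.
A \emph{state} is a string $S^Ru$ such that $S$ is sorted, $\ta\prec S$, $u\preceq S$, and $u$ ends with $\ta$.
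Some rotation of $w$ is a state with $S=\varepsilon$.

Consider a state in which the largest symbol $f$ of $u$ is not $\ta$.
By \Cref{lem:id}(a), $\B(u)=\ta Z$ for some $Z$, and $S\ta=\B(\ta S^R)$.
Let $\B^{-1}(Z\ta)=v_1v_2$ as in \Cref{lem:id}(b), and write $v_2=f^\ell v_3$, where $f^\ell$ is a longest run of $f$.
A \emph{round} consists of the two steps
\[
S^Ru\ \xrightarrow{\ \B\ }\ \ta ZS\ \equiv\ ZS\ta\ \xrightarrow{\ \B^{-1}\ }\ v_1S^Rv_2\ \equiv\ (f^\ell S)^R\,v_3v_1 .
\]
Since $v_1$ ends with $\ta$, the result is again a state, and $S$ has grown by $\ell\ge1$.
After at most $n-1$ rounds, $u$ is a power of $\ta$, and one more application of $\B$ gives $\sort(w)$.
Finally, $\B$ permutes a finite set, so $\B^{-1}$ is a power of $\B$ on the Parikh class.
\end{proof}

For example, the first round on $\mathtt{banana}$ is
$\mathtt{banana}\to\mathtt{annbaa}\equiv\mathtt{nnbaaa}\to\mathtt{abanan}\equiv\mathtt{n}\cdot\mathtt{anaba}$.
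The next two rounds give $\mathtt{nn}\cdot\mathtt{abaa}$ and $\mathtt{nnb}\cdot\mathtt{aaa}$, whose BBWT is $\mathtt{aaabnn}$.

\subsection{The number of rounds in terms of $\rho$}
Because each round takes a \emph{longest} run, the first few symbols are collected quickly.
\begin{lemma}\label{lem:gather}
Let $w$ have length $n$ and $\sigma$ distinct symbols, and let $h\le\min\{10,\sigma-1\}$.
After $t=O(\rho(w)\log^hn)$ rounds we reach a state $S^Ru$ in which $S$ consists of all occurrences of the $h$ largest symbols, and $\rho(u)\le\rho(w)+2\sigma t$.
\end{lemma}
\begin{proof}
Start from a rotation that ends with $\ta$ and splits no run.
Consider one round, and let $v=v_1v_2$ and $u'=v_3v_1$.
Rotating a string by one position changes each $h_c$ by at most one, so $h_c(Z\ta)\le h_c(\ta Z)+1\le\rho_c(u)+1$.
By \Cref{lem:runs}, $\rho_c(u')\le\rho_c(v)\le\rho_c(u)+2$ for every $c$.
As $f$ is not a Lyndon factor of $v$, we even have $\rho_f(v)\le\rho_f(u)+1$.
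Hence
\[\rho_f(u')\le\rho_f(u)\qquad\text{and}\qquad \ell\ge |u|_f/(\rho_f(u)+1).\]
A symbol that has $p$ runs when it becomes the largest symbol of $u$ thus disappears from $u$ within $(p+1)\ln n+1$ rounds.
If $t_j$ is the number of rounds spent on the $j$ largest symbols, then $t_0=0$ and $t_{j+1}\le t_j+(\rho(w)+2t_j+1)\ln n+1$.
\end{proof}

\section{Block moves in a constant number of steps}\label{sec:block}
In this section, $\PP$ is a Parikh class with at least eleven distinct symbols, and $T_h$ is the sorted string of all occurrences of its $h$ largest symbols.
The multiplicities of the symbols are arbitrary.

\begin{theorem}\label{thm:block}
Let $T=T_{10}$ and $uT\in\PP$. If $u'=\B(u)$, or if $u'$ is obtained from $u$ by a block move, then $\dist(uT,u'T)$ is bounded by an absolute constant.
\end{theorem}

In general, a rotation between two steps changes the string in many places.
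We show that the largest symbols can serve as a head that travels through the string without disturbing it.
The head can cross one symbol, jump to a distant position, and deposit some of its own symbols there.
Depositing symbols at three positions turns a block move into a local change of the BWT, which the head can then carry out.

\subsection{Rewriting rules}
For strings $Y,Y'$ with the same Parikh vector, we write $Y\approx Y'$, and call them \emph{equivalent}, if $\dist(ZY,ZY')=O(1)$ for every $Z$ with $ZY\in\PP$.
The constants are absolute: they do not depend on $\PP$, on $Z$, or on the symbols and exponents in $Y$ and $Y'$.
We only ever chain a bounded number of equivalences.
Since rotations are free, $Y\approx Y'$ implies $UYV\approx UY'V$.

For $e\prec D$, an \emph{$e$-form} of $D$ is any string $\rot(\B(D''eD'))$ with $D=D'D''$ and $D'\neq\varepsilon$.

\begin{lemma}\label{lem:rules}
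Let $h\le10$, let $D$ and $\tilde D$ be permutations of $T_h$, and let $e$ range over the symbols of $\PP$ with $e\prec T_h$.
\begin{description}
\item[(R1)] $D\approx\tilde D$ if and only if $\B(D)\approx\B(\tilde D)$.
\item[(R2)] All $e$-forms of $D$ are equivalent. If $D\approx\tilde D$, they are equivalent to the $e$-forms of $\tilde D$.
Conversely, if for every $e$ some $e$-form of $D$ is equivalent to an $e$-form of $\tilde D$, then $D\approx\tilde D$.
\end{description}
Moreover, let $C$ and $\tilde C$ be permutations of the same suffix of the sorted string of $\PP$.
\begin{description}
\item[(R3)] If $C\approx\tilde C$ and $e\prec C$, then $\B(eC)\approx\B(e\tilde C)$.
\end{description}
\end{lemma}
\begin{proof}
(R1) holds because $\B(Du)=\B(u)\B(D)$ and $u\mapsto\B(u)$ is a bijection.
For (R2), let $Yg$ be an $e$-form of $D$.
By \Cref{lem:id}(c), $ZYg\equiv gZY$ is one step away from $D''WD'\equiv WD$.
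Here $W$ depends only on $Ze$, and it ranges over all strings with $WD\in\PP$ as $Ze$ does.
(R3) is immediate from \Cref{lem:id}(b).
\end{proof}

We need three explicit formulas.
\begin{lemma}\label{lem:forms}
Let $e$ be smaller than all other symbols below.
\begin{description}
\item[(F1)] If $S_1S_2$ is sorted and its largest symbol does not occur in $S_1$, then $S_1eS_2$ is an $e$-form of $S_2S_1^R$.
\item[(F2)] If $p\ge1$ and $c\preceq Q$, then $c^{p-1}eQc$ is an $e$-form of $c^p\,\B^{-1}(Q)$.
\item[(F3)] If $p\ge1$, $q\ge0$, and $K\ne\varepsilon$ is sorted with $c\prec K$, then
$\B(e\,c^pK^Rc^q)=c^q\,K[0]\,e\,c^{p-1}K[1..]\,c$.
\end{description}
\end{lemma}
\begin{proof}
(F1) Write $S_2=S'\tz^k$, where $\tz$ is the largest symbol and does not occur in $S'$.
Then $S_1eS_2=\rot(x)$ for $x=\tz S_1eS'\tz^{k-1}$.
The permutation $\pi_x$ fixes the rows of $S_1$ and the last $k-1$ rows, and its other cycle is $(0,|S_1|+1,\dots,|S_1S'|+1)$.
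So $\B^{-1}(x)=\tz^{k-1}S_1^R\,e\,S'\tz$.

(F2) We have $c^{p-1}eQc=\rot(c^peQ)$, and $\B^{-1}(c^peQ)=\B^{-1}(Q)\,e\,c^p$ by \Cref{lem:id}(a).

(F3) The permutation of the right-hand side is the single cycle
\[(0,\ \ q+1,q+2,\dots,q+p,\ \ q+p+|K|,\dots,q+p+1,\ \ q,q-1,\dots,1),\]
which spells $e\,c^pK^Rc^q$.
\end{proof}

\subsection{Mobile suffixes}
A non-empty suffix $S$ of the sorted string of $\PP$ is \emph{mobile} if
\[S\approx S^R\qquad\text{and}\qquad eS\approx Se\approx S[0]\,e\,S[1..]\]
for every symbol $e$ that has an occurrence outside this suffix.

\begin{lemma}\label{lem:base}
If the largest symbol occurs more than once, then $T_2$ is mobile. Otherwise, $T_3$ is mobile.
\end{lemma}
\begin{proof}
Write the string in question as $S=\tc^iK$, where $\tc\prec K$, and either $K=\tz^k$ with $k\ge2$, or $K=\ty^j\tz$ with $\ty<\tz$ and $j\geq 1$.
We claim that, for all $e<\tc$,
\begin{align}
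S&\approx \tc^{i-1}K\tc=\rot(S),\label{eq:one}\\
eS&\approx\tc^{i-1}K[0]\,e\,K[1..]\,\tc.\label{eq:two}
\end{align}
We first show that these imply the lemma.
Let $C=\tc K^R\tc^{i-1}=\B^{-1}(\rot(S))$.
By \eqref{eq:one} and (R1), $S^R\approx C$.
By (R3), (F3) and \eqref{eq:two},
\[Se=\B(eS^R)\approx\B(eC)=\tc^{i-1}K[0]\,e\,K[1..]\,\tc\approx eS.\]
By (F1), $eS$ is an $e$-form of $S$, and $S[0]\,e\,S[1..]$ is an $e$-form of $\rot(S)$.
They are equivalent by \eqref{eq:one} and (R2).
Finally, $e\cdot\rot(S)$ is an $e$-form of $C$ by (F2), and it is equivalent to $eS$ by \eqref{eq:one}.
The converse part of (R2) gives $S\approx C\approx S^R$.

\medskip\noindent\emph{Case $K=\tz^k$.}
By (F2), for every $e<\tz$ the strings $\tz^pe\,\tz^{k-p}$ with $0\le p<k$ are $e$-forms of $\tz^k$, and so are all equivalent.
Taking $e=\tc$ gives $S\approx\tc^{i-1}\tz\tc\tz^{k-1}$.
Applying $\B^{-1}$ by (R1), we get
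\[S^R\approx\tz^{k-1}\tc\tz\tc^{i-1}\approx\tc\tz^k\tc^{i-1},\]
and applying $\B$ gives \eqref{eq:one}.
For \eqref{eq:two}, note that $\tc^{i-1}\tz e\tz^{k-1}\tc\approx\tc^{i-1}e\tz^k\tc$, which is an $e$-form of $S$ by (F2).

\medskip\noindent\emph{Case $K=\ty^j\tz$.}
Let $E_p=\ty^p\tz\ty^{j-p}$ for $0\le p\le j$, so that $K=E_j$.
From $\B^{-1}(\tz\ty^q)=\ty^q\tz$ and \Cref{lem:id}(a) we get $\B(E_p)=\B^{-1}(E_p)=E_{j-p}$.
The following hold for every $e<\ty$.
\begin{enumerate}[(i)]
\item The strings $\ty^se\,\ty^q\tz\ty^t$ with $s+q+t=j$ and $t\ge1$, and the string $\ty^qe\,\ty^{j-q}\tz$, are $e$-forms of $E_{j-q}$, by (F2) and (F1) respectively.
\item $\B(eE_p)=\ty^{j-p}\tz\,e\,\ty^p$, by (F3) if $p\ge1$ and by \Cref{lem:id}(a) if $p=0$.
Hence, for $p\ge1$, the string $\B(eE_p)=\rot(\B(eE_{p-1}))$ is an $e$-form of $E_{p-1}$.
\end{enumerate}
By (i), both $eE_0$ and $eE_j$ are $e$-forms of $E_j$. As this holds for all $e$, we have $E_0\approx E_j$.
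Also by (i), $eE_{j+1-p}$ is an $e$-form of $E_{p-1}$ if $2\le p\le j$, and of $E_j\approx E_0$ if $p=1$. With (ii), this gives
\begin{equation}\label{eq:star}
eE_{j+1-p}\approx\B(eE_p)\approx\text{every $e$-form of }E_{p-1}\qquad(1\le p\le j).
\end{equation}
For $1\le p\le j$, \Cref{lem:id}(a) gives $\B(\B(\tc E_p))=\B(\ty^{j-p}\tz\cdot\tc\ty^p)=\ty^p\tc\,\tz\ty^{j-p}$.
By (i), this is a $\tc$-form of $E_j$ if $p<j$, and of $E_0$ if $p=j$. So it is equivalent to $\tc K$, and $S\approx\tc^{i-1}\B(\B(\tc E_p))$.
Applying $\B^{-1}$ and then \eqref{eq:star},
\[S^R\approx\B(\tc E_p)\,\tc^{i-1}\approx\tc E_{j+1-p}\,\tc^{i-1}.\]
Since $E_0\approx E_j$, we conclude that $S^R\approx\tc E_q\tc^{i-1}$ for all $0\le q\le j$.
Applying $\B$ gives $S\approx\tc^{i-1}\B(\tc E_q)$.
For $q=0$ this is \eqref{eq:one}.
For $q\ge1$, \eqref{eq:star} turns it into $S\approx\tc^iE_{j+1-q}$, so $S\approx\tc^iE_p$ for all $0\le p\le j$.

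Finally, $K[0]\,e\,K[1..]=\ty e\ty^{j-1}\tz$ is an $e$-form of $E_{j-1}$ by (i), and is therefore equivalent to $eE_1$ by \eqref{eq:star}.
The right-hand side of \eqref{eq:two} is thus equivalent to $\tc^{i-1}eE_1\tc$.
By (F2), this is an $e$-form of $\tc^iE_{j-1}\approx S$, which proves \eqref{eq:two}.
\end{proof}

A mobile suffix can cross one symbol in $O(1)$ steps. The next lemma shows that it can also travel any distance.
A \emph{gap} of a cyclic string is a position between two consecutive symbols.

\begin{lemma}\label{lem:jump}
Let $S$ be mobile, let $vS\in\PP$, and let $f$ be the largest symbol of $v$.
Suppose that all but $O(1)$ occurrences of $f$ in the cyclic string $v$ lie in one block of consecutive $f$'s, which may be empty.
Then any two strings obtained by inserting $S$ into gaps of $v$ not strictly inside this block are at distance $O(1)$.
\end{lemma}
\begin{proof}
Consider only the gaps that are not strictly inside the block, and call such a gap a \emph{hub} if it is followed by $f$.
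There are $O(1)$ hubs.
The gaps under consideration form a path or a cycle, along which $S$ moves from one gap to the next in $O(1)$ steps.

Take a gap that is not a hub, and rotate $v$ to start there.
Write $\B(v)=Ze$. If $e=f$, then the last row would be a fixed point and $v$ would start with $f$. So $e<f$.
Using mobility and \Cref{lem:id}(a) and (b),
\[Sv\approx S^Rv\ \xrightarrow{\ \B\ }\ ZeS\approx ZSe\ \xrightarrow{\ \B^{-1}\ }\ v_1S^Rv_2\approx v_1Sv_2,\]
where $v=v_1v_2$, the string $v_1$ ends with $e$, and $v_2$ starts with $f$.
Thus $S$ reaches a hub in $O(1)$ steps.

These two kinds of moves define a connected graph on the gaps in which every vertex is a hub or is adjacent to one.
A shortest path contains at most three vertices from the closed neighborhood of each hub, so the diameter is $O(1)$.
\end{proof}

\begin{lemma}\label{lem:all}
$T_h$ is mobile for $3\le h\le10$.
\end{lemma}
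\begin{proof}
By \Cref{lem:base}, it suffices to show that if $G=T_{h-1}$ is mobile, then so is $H=T_h=f^mG$.
\Cref{lem:jump} gives $H\approx Gf^m\approx G^Rf^m=H^R$.
Also, $H\approx f^{m-1}Gf=\rot(H)$, because $G$ is mobile.
By (F1), the strings $eH$, $f^meG$ and $H[0]\,e\,H[1..]$ are $e$-forms of $H$, $Gf^m$ and $\rot(H)$, respectively.
They are therefore equivalent, and $f^meG\approx f^mGe=He$.
\end{proof}

\begin{lemma}\label{lem:swap}
Let $G=T_h$ with $3\le h\le9$, and let $f$ be the largest symbol not in $G$.
If $Y$ and $Y'$ have length $O(1)$ and the same Parikh vector, and become equal when all $f$'s are deleted, then $YG\approx Y'G$.
In particular, the suffix $f^pG$ is mobile for $p\le 3$, provided that $f$ occurs at least $p$ times.
\end{lemma}
\begin{proof}
Let $e<f$. Since $G$ is mobile, $G^Rf\approx fG^R$. By (R3) and (F3),
\[fGe=\B(eG^Rf)\approx\B(efG^R)=G[0]\,e\,G[1..]\,f\approx eGf .\]
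So $G$ can exchange an adjacent $f$ with a neighboring symbol, and it can move to any gap of $Y$ by $O(1)$ crossings.
A bounded number of such exchanges turns $Y$ into $Y'$.
Each equivalence required for the mobility of $f^pG$ is a bounded sequence of exchanges, crossings and uses of $G\approx G^R$.
\end{proof}

\subsection{Proof of \Cref{thm:block}}
By \Cref{lem:all}, $uT\equiv Tu\approx T^Ru$, and $\B(T^Ru)=\B(u)T$. This proves the claim for $u'=\B(u)$.

A block move can be performed as $XUVW\to UXVW\to XVUW$.
It therefore suffices to bound $\dist(UVWT,VUWT)$ for non-empty $U$ and $V$.
We distinguish two cases according to the multiplicities of the fourth to ninth largest symbols.

\medskip\noindent\emph{Case 1: one of these six symbols, say $f$, occurs $m\ge6$ times.}
Write $T=T'f^mG$ with $T'\prec f\prec G$, and let $W'=WT'$, which is non-empty.
Then $UVWT\equiv f^{m-3}\cdot f^3G\cdot UVW'$. Define
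\[v=f^{m-3}\,U\,f\,V\,f^2\,W',\qquad v'=f^{m-3}\,V\,f^2\,U\,f\,W'.\]
We apply \Cref{lem:jump} three times, with the block $f^{m-3}$; the suffixes that we move are mobile by \Cref{lem:all,lem:swap}.
First, move $f^3G$ to the gap before $W'$.
Leave $f^2$ there and move $fG$ to the gap before $V$.
Leave $f$ there and move $G$ to the start of $\rot^*(v)$, which is not inside the block.
Since $G\approx G^R$ and $\B(G^R\rot^*(v))=\bwt(v)G$, the string $UVWT$ is at distance $O(1)$ from $\bwt(v)G$.
In the same way, $VUWT$ is at distance $O(1)$ from $\bwt(v')G$.

We now compare the two transforms.
In both cyclic strings, the pieces $U$, $V$, $W'$ are followed by maximal runs of $f$ of the distinct lengths $1$, $2$, $m-3$, respectively.
The order of two rotations that start inside the pieces is determined by the remainders of their pieces and, if these are equal, by the lengths of the runs that follow.
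So these rotations have the same order in $v$ and $v'$. They also have the same preceding symbols.

The other $m$ rotations start with $f$. They come last and are ordered first by the length of their initial run of $f$.
Three have length $1$, two have length $2$, and one has each length from $3$ to $m-3$.
All are preceded by $f$, except for one of length $1$, one of length $2$, and the last one.
These are preceded by the last symbols of $U$, $V$ and $W'$, respectively.
Hence
\[\bwt(v)=X\,Y\,f^{m-6}\,e,\qquad \bwt(v')=X\,Y'f^{m-6}\,e,\]
where $e$ is the last symbol of $W'$, $|X|_f=3$, and $Y,Y'$ have length $5$ and become equal when the $f$'s are deleted.
By \Cref{lem:jump} with the block $f^{m-6}$, we can move $G$ from the end of $\bwt(v)G$ to the end of $Y$.
We then turn $Y$ into $Y'$ by \Cref{lem:swap}, and move $G$ back.

\medskip\noindent\emph{Case 2: each of the six symbols occurs at most five times.}
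Write $T=T'Q_1Q_2Q_3P_1P_2P_3G$, where $G=T_3$ and each of the other seven factors is the run of all occurrences of one symbol. Let $W'=WT'$, and define
\[v=P_1Q_1\,U\,P_2Q_2\,V\,P_3Q_3\,W',\qquad v'=P_1Q_2\,V\,P_3Q_1\,U\,P_2Q_3\,W'.\]
By \Cref{lem:jump} with the block $T'$, we can move $T_9$ to any gap not inside $T'$ and leave $Q_1$ there.
Next we move $T_8$ and leave $Q_2$, and so on, until only $G$ is moved.
In these later moves, the largest symbol of the rest occurs at most five times, so every gap is allowed.
As in Case~1, it follows that $UVWT$ and $VUWT$ are at distance $O(1)$ from $\bwt(v)G$ and $\bwt(v')G$, respectively.

In both cyclic strings, $U,V,W'$ are followed by $P_2,P_3,P_1$ and preceded by $Q_1,Q_2,Q_3$, respectively.
So the rotations that start inside these pieces again have the same order and the same preceding symbols.
The remaining rotations, at most $30$, come last.
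Each run $Q_i$ or $P_i$ is followed by a smaller symbol, so it contributes all but one of its symbols and then the symbol preceding it.
The symbol preceding $P_i$ is the same in $v$ and $v'$, while the symbols preceding the $Q_i$ are those of $P_1,P_2,P_3$ in some order.

Thus $\bwt(v)=XY$ and $\bwt(v')=XY'$, where $Y$ and $Y'$ have length at most $30$, contain all occurrences of the symbols of $P_1P_2P_3$, and become the same string $Y_0$ when these are deleted.
Applying \Cref{lem:swap} with $h=3,4,5$ in turn gives $YG\approx Y_0T_6\approx Y'G$. \qed

\section{Compressiveness of BBWT and rotations}
For a string $w$ with $\sigma$ distinct symbols, let $\hat w=w\#_1\cdots\#_{10}$, where $\#_1<\dots<\#_{10}$ are new symbols larger than those of $w$. Define
\[\beta(w)=\sigma+d(\hat w).\]
The string $w$ is determined by its Parikh vector, $d(\hat w)+1$ rotation offsets, and one bit per step giving its direction.
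So $w$ can be stored in $O(\beta(w))$ words, each holding a symbol or an $O(\log n)$-bit integer.

\begin{theorem}\label{thm:beta}
Let $w$ be a string of length $n$ whose Parikh class has $N$ elements.
\begin{enumerate}
\item $\beta(w)=O(\min\{r(w),r_B(w)\})$. In particular, $\beta(w)=O(\delta(w)\log^2n)$.
\item $\beta(w)=O(1+\log N/\log n)$.
\item A rotation, a block move, or an application of $\B$ or $\B^{-1}$ changes $\beta(w)$ by $O(1)$.
\end{enumerate}
\end{theorem}
Item~3 follows from \Cref{thm:block}, since a rotation of $w$ is a block move.
Items~1 and~2 are proved in the next two subsections.

Combining items~1 and~3, if $w'$ is obtained from $w$ by $k$ of these operations, then $\beta(w)=O(k+\delta(w')\log^2n)$.
So $\beta$ is within a polylogarithmic factor of any scheme that applies a bounded number of transforms before a dictionary compressor.
Conversely, let $\B(w)$ be a Fibonacci word of prime index.
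Then $\delta(w)=\Omega(n/\log n)$ and $r(\B(w))=2$~\cite{BIN}, so $\beta(w)=O(1)$.

\subsection{In terms of $r$, $r_B$ and $\delta$}
\begin{lemma}\label{lem:sort}
In the setting of \Cref{thm:block}, $d(uT)=O(\min\{\rho(u),r(u),r_B(u)\})$.
\end{lemma}
\begin{proof}
A concatenation of $m$ pieces can be put in any order by at most $m$ block moves.
Taking the runs of $u$ as pieces gives $d(uT)=O(\rho(u))$.
By \Cref{thm:block}, we may first replace $u$ by $\B(u)$, or by $\B(\rot^*(u))=\bwt(u)$, in $O(1)$ steps.
\end{proof}
As $\sigma\le\min\{r,r_B\}$ and $r=O(\delta\log^2n)$~\cite{KK}, this proves item~1 of \Cref{thm:beta}.
Sentinels can be avoided at the following cost.

\begin{theorem}\label{thm:plain}
Let $w$ have length $n$ and $\sigma$ distinct symbols, and let $\mu=\min\{r(w),r_B(w)\}$. Then $d(w)=O(\sigma\mu\log^{10}n)$.
If $\sigma\le11$, then $d(w)=O(\mu\log^{\sigma-1}n)$.
\end{theorem}
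\begin{proof}
One step turns $w$ into a string with $\mu$ runs, to which we apply \Cref{lem:gather}.
If $\sigma\le11$, we take $h=\sigma-1$, and one more step sorts the string.
Otherwise, $O(\mu\log^{10}n)$ rounds give $T_{10}^Ru$ with $\rho(u)=O(\sigma\mu\log^{10}n)$.
By \Cref{lem:all}, this is at distance $O(1)$ from $uT_{10}$, and \Cref{lem:sort} applies.
\end{proof}

\subsection{In terms of the size of the Parikh class}
We use a variable-length parsing in the manner of Tunstall~\cite{Tun}.
It has few distinct phrases, so grouping equal phrases makes the string highly repetitive.

\begin{lemma}\label{lem:entropy}
In the setting of \Cref{thm:block}, suppose that $u$ has length $n$ and $\sigma$ distinct symbols, and that its Parikh class has $N$ elements.
Then $\sigma+d(uT)=O(1+\log N/\log n)$.
\end{lemma}
\begin{proof}
By \Cref{lem:sort} we may assume that $n$ is large.
Give each symbol $c$ the weight $\log(n/|u|_c)$, and let $H$ be the total weight of $u$.
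The standard estimate for type classes~\cite[Theorem~11.1.3]{CT} gives $H\le\log N+\sigma\log(n+1)$.
Also, $N\ge n!/(n-\sigma+1)!\ge(n!)^{(\sigma-1)/n}$, so $\sigma=O(1+\log N/\log n)$.
It therefore suffices to show $d(uT)=O(\sigma+H/\log n)$.

Let $q=n-\max_c|u|_c$.
Every symbol other than a most frequent one occurs at most $\min\{q,n/2\}$ times, so $H\ge q$, and $H\ge q\log(n/q)$ if $q>0$.
If $q\le n^{0.9}$, then $\rho(u)\le2q+1=O(1+H/\log n)$, and we are done by \Cref{lem:sort}.
Assume $q>n^{0.9}$. Then every weight is at least $\log(n/(n-q))\ge n^{-0.1}$.

Let $\tau=\frac14\log n$, and call a symbol \emph{heavy} if its weight exceeds $\tau$.
Parse $u$ from left to right. A heavy symbol is a phrase by itself; otherwise, take the longest prefix of weight at most $\tau$, and call it a \emph{light} phrase.
Two consecutive phrases weigh more than $\tau$, so there are $O(1+H/\log n)$ phrases.
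A light phrase has length at most $\lambda=\lfloor\tau n^{0.1}\rfloor$.
The values $2^{-\mathrm{weight}}$ sum to $1$ over the strings of each length, so the number $P$ of distinct light phrases is at most $\lambda2^\tau=\lambda n^{1/4}$.

With one block move per phrase, rearrange $u$ into a string $u'$ that consists of $s_1^{e_1}\cdots s_P^{e_P}$, where the $s_i$ are the distinct light phrases, followed by the heavy symbols in sorted order.
We claim that $r(u')=O(P\lambda+\sigma)$.
The rotations that start with a given heavy symbol are consecutive and contribute at most three runs.
Call a rotation \emph{exceptional} if it starts at the first position, or in the last $2\lambda$ positions, of some $s_i^{e_i}$. There are at most $P(2\lambda+1)$ of these.
Every remaining rotation agrees in its first $2\lambda$ symbols with the infinite repetition of a rotation of some $s_i$.
There are at most $P\lambda$ such prefixes.
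By the theorem of Fine and Wilf~\cite{FW}, the prefix determines the infinite periodic string, and hence the preceding symbol.
So the remaining rotations form at most $P\lambda$ runs on their own, and each exceptional rotation adds at most two. This proves the claim.

Finally, $P\lambda\le\tau^2n^{0.45}=O(H/\log n)$, and \Cref{lem:sort} applied to $u'$ completes the proof.
\end{proof}

This proves item~2 of \Cref{thm:beta}.
It also determines the \emph{diameter}, that is, the largest distance between two strings, for a wide range of Parikh classes.

\begin{theorem}\label{thm:diam}
Consider a Parikh class of $N$ strings of length $n$, in which the ten largest symbols occur $t$ times in total (with $t=n$ if there are fewer than ten symbols). Its diameter $\Delta$ satisfies
\[\frac{\log N}{\log(2n)}-1\ \le\ \Delta\ =\ O\Bigl(t+\frac{\log N}{\log n}\Bigr).\]
\end{theorem}
\begin{proof}
A rotation followed by a step can be chosen in at most $2n$ ways.
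So at most $n\sum_{i\le k}(2n)^i\le(2n)^{k+1}$ strings lie within distance $k$ of a given one, which gives the lower bound.

If $t\ge n/2$, the upper bound follows from \Cref{thm:reach}.
Otherwise, at most $t$ of the rounds of \Cref{sec:reach}, followed by one application of $\B$, turn any string of the class into $uT_{10}$ with $|u|>n/2$.
The Parikh class of $u$ has at most $N$ elements, so \Cref{lem:entropy} applies.
\end{proof}

The two bounds match, up to constant factors and an additive constant, whenever $t=O(1+\log N/\log n)$.
For example, if $\sigma$ symbols occur equally often and $\sigma\log\sigma=\Omega(\log n)$, then $\Delta=\Theta(n\log\sigma/\log n)$.
The case $\sigma=n$ shows that \Cref{thm:reach} is tight up to a constant factor.
Applied to the $N$ strings $\hat w$, the same count shows that item~2 of \Cref{thm:beta} is optimal for every Parikh class.

\section{Discussion}
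Operation sequences that meet our upper bounds can be computed in polynomial time.
The proofs describe the intermediate strings explicitly, and a path of bounded length between two given strings can be found by exhaustive search.
We have not tried to minimize the number of sentinels or the constant in \Cref{thm:block}.

Two gaps remain.
First, for small alphabets without sentinels, our bounds on the diameter differ by a logarithmic factor.
For binary strings with equally many occurrences of the two symbols, it lies between $\Omega(n/\log n)$ and $O(n)$.
Second, $\beta$ is within a constant factor of $r$ and $r_B$, but we only know it to be within $O(\log^2n)$ of LZ77 and of the smallest bidirectional macro scheme.
It would be interesting to know whether this factor can be removed.

\end{document}
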